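\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{Theorem}{Theorem}
\renewcommand{\theTheorem}{\Alph{Theorem}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}
\title[Green functions on tori in higher dimensions]{Green functions and Coulomb equilibria on tori: Finiteness of critical points in higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be the Green function of a flat torus $\R^d/\Lambda$. For $d=2$, its critical points were counted by Lin and Wang, and those of a sum of two translates by Chen, Fu and Lin. For $d\geq3$, even the finiteness of the critical set appears to have been unknown.

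We prove that on every flat $3$-torus, every linear combination of translates of $G$ with nonzero total charge has finitely many critical points. This can fail for total charge zero. The result comes from a theorem on infinitely many point charges in $\R^3$, which extends the recent solution of the Morse--Cairns problem by Enciso and Peralta-Salas. We also prove finiteness for $G$ on every flat $4$-torus, and for the Green function of $(-\Delta)^{d/2}$ in every dimension $d\geq 3$. No genericity or symmetry of the lattice is assumed.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Lambda\subset\R^d$ be a lattice with dual lattice $\Lambda^*$, and let $T=\R^d/\Lambda$ have volume $|T|$. Its Green function $G$ is determined by
\[
-\Delta G=\delta_0-\frac1{|T|}\quad\text{on }T,\qquad \int_TG=0.
\]
As $G$ is even, the $2^d-1$ half periods are critical points. In dimension two, the remaining critical points govern the solvability of the curvature equation $\Delta u+e^u=8\pi\delta_0$, and their number is known.

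\begin{Theorem}\cite{LW}
If $d=2$, the number of critical points of $G$ is $3$ or $5$.
\end{Theorem}

Bergweiler and Eremenko \cite{BE} reproved this by anti-holomorphic dynamics. Chen, Fu and Lin then considered two poles.

\begin{Theorem}\cite{CFL1}
If $d=2$ and $2p\notin\Lambda$, the number of critical points of $G(x+p)+G(x-p)$ is $4$, $6$, $8$ or $10$.
\end{Theorem}

In \cite{CFL2} they determined this number on rectangular tori when $\wp(p)$ is real. See \cite{CFLS,CL,CLZ} for rhombic tori, multiple Green functions and heat kernels. These works are all two-dimensional, and use elliptic functions or theta functions.

In dimension three, $G$ is the electrostatic potential of a lattice of point charges in a uniform background, and its critical points are the equilibria of a test charge. The first question is whether these can fill a curve. For finitely many positive charges in $\R^3$, the question was raised by Morse and Cairns \cite{MC} in 1969 and was answered only recently.

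\begin{Theorem}\cite{EP}\label{thm-C}
Let $P\subset\R^3$ be finite and let $q_p\in\R\setminus\{0\}$. Then $\sum_{p\in P}q_p|x-p|^{-1}$ has only finitely many critical points at which $\sum_{p\in P}q_p|x-p|^{-3}\neq0$. In particular, charges of one sign have finitely many equilibria.
\end{Theorem}

For bounds on the number of such equilibria, see \cite{GNS,EFO,EP,ABK}. The proof of Theorem \ref{thm-C} takes place on a compact algebraic curve, so it does not apply to infinitely many charges. We know of no earlier finiteness theorem valid on all flat tori of a given dimension $d\geq3$.

\subsection{New results}
Throughout, $p_1,\dots,p_n\in T$ are distinct, and the charges $q_1,\dots,q_n\in\R\setminus\{0\}$ satisfy
\begin{equation}\label{charge}
q_1+\dots+q_n\neq0.
\end{equation}

\begin{theorem}\label{main-1}
Let $T$ be any flat torus of dimension $3$, and let $V=\sum_jq_jG(\cdot-p_j)$. Then for every $E\in\R^3$, the equation $\nabla V=E$ has finitely many solutions in $T\setminus\{p_1,\dots,p_n\}$. In particular, $G$ has finitely many critical points.
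\end{theorem}

Periodicity is not the reason for Theorem \ref{main-1}. Call $P\subset\R^d$ \emph{separated} if the distances between its points have a positive lower bound, and write $B_R=\{x\in\R^3:|x|<R\}$.

\begin{theorem}\label{main-2}
Let $P\subset\R^3$ be nonempty and separated, let $(q_p)_{p\in P}$ be a bounded family of nonzero real numbers, and let $\kappa\in\R$. Suppose $V\in L^1_{loc}(\R^3)$ satisfies
\[
-\Delta V=4\pi\Big(\sum_{p\in P}q_p\delta_p-\kappa\Big),
\]
and put $M(R):=R^{-5}\int_{B_R}|V|$. Then all critical points of $V$ are isolated in each of the following cases.
\begin{itemize}
\item[(1)] As $R\to\infty$, $M(R)$ is bounded and $\sum_{1\leq|p|\leq R}q_p|p|^{-3}$ is unbounded.
\item[(2)] All $q_p$ are positive, and $M(R)\to0$ as $R\to\infty$.
\end{itemize}
\end{theorem}

Thus the Morse--Cairns question has the same answer for every separated family of bounded positive charges whose potential grows subquadratically. This covers configurations periodic in one, two or three directions, as well as aperiodic ones.

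\begin{remark}
Neither \eqref{charge} nor the growth condition in (2) can be relaxed. On $\R^3/(2\Z)^3$, place the charge $(-1)^{k_1+k_2+k_3}$ at each $k\in\{0,1\}^3$. The potential of this rock salt crystal is odd across the planes $x_1=\frac12$ and $x_2=\frac12$, so its gradient vanishes on their common line. Also, $|x|^{-1}+\frac12|x|^2$ has $M(R)=O(1)$, and every point of the unit sphere is critical.
\end{remark}

We turn to higher dimensions. Besides $G$, we consider
\[
G^*(x):=\frac1{|T|}\sum_{k\in\Lambda^*\setminus\{0\}}\frac{e^{2\pi ik\cdot x}}{(2\pi|k|)^d},
\]
the Green function of $(-\Delta)^{d/2}$. It has a logarithmic pole, and equals $G$ when $d=2$. For even $d$, it plays the role for the $Q$-curvature equation $(-\Delta)^{d/2}u=e^{du}-\sum_jq_j\delta_{p_j}$ that $G$ plays for the curvature equation.

\begin{theorem}\label{main-3}
In each of the following cases, $\nabla V=E$ has finitely many solutions in $T\setminus\{p_1,\dots,p_n\}$ for every $E\in\R^d$.
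\begin{itemize}
\item[(1)] $d\geq3$ and $V=\sum_jq_jG^*(\cdot-p_j)$.
\item[(2)] $d=4$, all $p_i-p_j$ are torsion points of $T$, and $V=\sum_jq_jG(\cdot-p_j)$.
\end{itemize}
In particular, $G$ has finitely many critical points on every flat $4$-torus.
\end{theorem}

Our approach starts from an idea of Enciso and Peralta-Salas \cite{EP}: on a complexified curve of equilibria, the poles of $S=\sum_pq_p|x-p|^{-3}$ cancel. In their setting the curve is compact. In ours it is not, and the sum defining $S$ has infinitely many singular terms. We therefore estimate $S$ far out in the complex domain and use the maximum principle. In dimension three, the estimate can only fail near three complex cones at once, and we cross that set with a plurisubharmonic barrier. In dimension four, we use the geometry of numbers instead.

\subsection{Applications to uniform bounds and flat manifolds}

\begin{corollary}\label{coro-1}
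For all $d,n$ and $\sigma>0$ there is $N(d,n,\sigma)$ with the following property. If all nonzero vectors of $\Lambda$ have length at least $\sigma|T|^{1/d}$, then the number of solutions in Theorems \ref{main-1} and \ref{main-3} is at most $N(d,n,\sigma)$, regardless of the positions, the charges and $E$.
\end{corollary}

\begin{corollary}
On every closed flat $3$-manifold, the Green function with any pole has finitely many critical points.
\end{corollary}

\begin{proof}
By Bieberbach's theorem, the manifold is finitely covered by a flat torus. Up to a constant, the Green function lifts to $\sum_jG(\cdot-p_j)$, where the $p_j$ lie over the pole. Apply Theorem \ref{main-1}.
\end{proof}

We do not obtain an explicit value of $N(d,n,\sigma)$, and we do not know whether it can be chosen independent of $\sigma$. Finiteness for $G$ in dimensions $d\geq5$ also remains open.

The paper is arranged as follows. Section \ref{sec2} collects facts about complexified potentials. Section \ref{sec3} contains the main estimate, from which Theorems \ref{main-1} and \ref{main-2} are deduced in Section \ref{sec4}. Theorem \ref{main-3} is proved in Section \ref{sec5}, and Corollary \ref{coro-1} in Section \ref{sec6}.

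\section{Preliminary: Complexified potentials}\label{sec2}

On $\C^d$, the dot product is bilinear and $|\cdot|$ is the Hermitian norm. We always write $z=x+iy$ with $x,y\in\R^d$, and $Y=|y|$. For $p\in\R^d$ put
\[
\rho_p(z):=(z-p)\cdot(z-p)=|x-p|^2-Y^2+2i(x-p)\cdot y.
\]
Then
\begin{equation}\label{basic}
y\cdot(z-p)=iY^2+\tfrac12\im\rho_p(z).
\end{equation}
When $y\neq0$, we decompose $u\in\R^d$ as $u=u'+u''y/Y$, with $u'\perp y$ and $u''\in\R$.

\begin{lemma}\label{lem-curve}
Let $Z$ be a closed analytic subset of an open set in $\C^m$, and let $o$ be a non-isolated point of $Z$. Then there is a proper nonconstant holomorphic map from a connected Riemann surface $X$ to $Z$ whose image contains $o$.
\end{lemma}

\begin{proof}
Take an irreducible component of positive dimension through $o$. If its dimension exceeds one, cut it by a hyperplane through $o$ that does not contain it, take a component through $o$, and repeat. This ends with an irreducible curve, and $X$ is its normalization (see \cite{Chirka}).
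\end{proof}

Such an $X$ is noncompact, so the maximum principle applies on each of its relatively compact open subsets. The next lemma is the pole cancellation of \cite[Section 4]{EP}.

\begin{lemma}\label{lem-pole}
Let $X$ be a connected Riemann surface and $z:X\to\C^d$ a holomorphic map. Let $P\subset\R^d$ be finite and let $\nu\geq2$ be an integer. For $p\in P$, suppose that $\rho_p(z)\not\equiv0$, and that $w_p$ is meromorphic on $X$ with $w_p^2=q_p^2\rho_p(z)^{-\nu}$, where $q_p\neq0$. If $\sum_pw_p(z-p)$ is holomorphic, then so is $\sum_pw_p$.
\end{lemma}

\begin{proof}
Fix $\zeta_0\in X$, write $z(\zeta_0)=x_0+iy_0$, and let $I$ be the set of $p$ for which $\rho_p$ vanishes there. Then $W=\sum_{p\in I}w_p(z-p)$ is holomorphic at $\zeta_0$. If $y_0\neq0$, then $y_0\cdot p=y_0\cdot x_0$ for all $p\in I$, so
\[
y_0\cdot W=\big(y_0\cdot(z-x_0)\big)\sum_{p\in I}w_p.
\]
The first factor equals $i|y_0|^2\neq0$ at $\zeta_0$, so $\sum_{p\in I}w_p$ is holomorphic there. If $y_0=0$ and $I\neq\emptyset$, then $I$ consists of one point $p$. But then $W\cdot W=q_p^2\rho_p^{1-\nu}$ has a pole, which is impossible.
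\end{proof}

\begin{lemma}\label{lem-count}
Let $d\in\{3,4\}$ and let $P\subset\R^d$ be separated. For $Y\geq1$ and $s>0$,
\[
\#\{p\in P:|\rho_p(z)|\leq s\}\leq CY^{d-2}(1+s/Y)^2,
\]
where $C$ depends only on the separation.
\end{lemma}

\begin{proof}
For such a point, $u=p-x$ satisfies $|u''|\leq s/(2Y)$ and $\big||u|-Y\big|\leq s/Y$. So $u$ is within $2s/Y$ of the $(d-2)$-sphere $\{|u|=Y,\ u''=0\}$. If $s\leq Y^2$, the bound follows by comparing volumes. If $s>Y^2$, then $|u|^2\leq2s$, so there are at most $Cs^{d/2}\leq Cs^2Y^{d-4}$ points.
\end{proof}

\begin{lemma}\label{lem-ext}
If $H\in L^1(B_{10R})$ and $\Delta H$ is constant, then $\nabla H$ extends holomorphically to $\{z\in\C^3:|z|<2R\}$, where $|\nabla H|\leq CR^{-4}\int_{B_{10R}}|H|$ with $C$ absolute.
\end{lemma}

\begin{proof}
Integration against a cutoff function gives $|\Delta H|R^5\leq C\int|H|$. After subtracting a multiple of $|x|^2$, we may therefore assume that $H$ is harmonic. For $9R<r<10R$,
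\[
H(z)=\frac1{4\pi r}\int_{|\xi|=r}\frac{r^2-z\cdot z}{\rho_\xi(z)^{3/2}}H(\xi)\,dS(\xi).
\]
This defines a holomorphic extension to $|z|<3R$, because $\re\rho_\xi\geq27R^2$ there. Average over $r$ and apply Cauchy's estimate.
\end{proof}

\section{Curves of equilibria: A general estimate}\label{sec3}

In this section $d=3$, and the constants implied by $\lesssim$ are absolute. Our goal is the following quantitative form of Theorem \ref{thm-C}, which allows an external field.

\begin{proposition}\label{prop}
Let $R$ exceed a suitable absolute constant. Let $P\subset\{p\in\R^3:0<|p|\leq10R\}$ have mutual distances at least $1$. Let $q_p\in\R$ satisfy $0<|q_p|\leq1$, and put $Q=\sum_p|q_p|$. Let $F:\{|z|<2R\}\to\C^3$ be holomorphic with $|F|\leq A$. If $0$ is a non-isolated solution in $\R^3$ of
\[
\sum_{p\in P}q_p\frac{x-p}{|x-p|^3}=F(x),
\]
then
\[
\Big|\sum_{p\in P}\frac{q_p}{|p|^3}\Big|\lesssim\varepsilon:=\frac AR+\Big(\frac Q{R^3}\Big)^{3/4}+R^{-1/8}.
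\]
\end{proposition}

Note that $\#P\lesssim R^3$. We first show that two or three of the cones $\{\rho_p=0\}$ always meet transversally, with a quantitative bound.

\begin{lemma}\label{lem-trans}
There is an absolute constant $c_0>0$ with the following property. Let $|z|<2R$, let $p_1,\dots,p_k\in P$ be distinct with $|\rho_{p_j}(z)|\leq c_0$, and put $a_j=z-p_j$.
\begin{itemize}
\item[(1)] If $k=2$, then $|w_1|+|w_2|\lesssim R|w_1a_1+w_2a_2|$ for all $w_1,w_2\in\C$.
\item[(2)] If $k=3$, then $|v|\lesssim R\max_j|a_j\cdot v|$ for all $v\in\C^3$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $\ell_{ij}=|p_i-p_j|$, so that $\ell_{ij}\geq1$ for $i\neq j$. We have $|a_j|\leq12R$ and
\[
a_i\cdot a_j=\tfrac12\big(\rho_{p_i}+\rho_{p_j}-\ell_{ij}^2\big).
\]

(1) Here $|a_1\cdot a_2|\geq\frac12-c_0$ and $|a_j\cdot a_j|\leq c_0$. Take the dot products of $w_1a_1+w_2a_2$ with $a_1$ and with $a_2$.

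(2) For $\{i,j,l\}=\{1,2,3\}$, put $b_i=\ell_{jl}(\ell_{ij}\ell_{il})^{-1}a_i$. Since $\ell_{jl}\leq\ell_{ij}+\ell_{il}\leq2\ell_{ij}\ell_{il}$, we get $b_i\cdot b_i=O(c_0)$ and $b_i\cdot b_j=-\frac12+O(c_0)$. Hence $\det(b_1,b_2,b_3)^2=-\frac14+O(c_0)$. For small $c_0$, this gives
\[
|\det(a_1,a_2,a_3)|\gtrsim\ell_{12}\ell_{13}\ell_{23}.
\]
Also $|a_j\times a_l|=|a_j\times(p_j-p_l)|\lesssim R\ell_{jl}$. The assertion follows from Cramer's rule.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop}]
Let $Z\subset\{|z|<2R\}\times\C^P$ be defined by
\[
r_p^2=\rho_p(z)\quad(p\in P),\qquad
\sum_pq_p(z-p)\prod_{p'\neq p}r_{p'}^3=F(z)\prod_pr_p^3.
\]
The projection of $Z$ to the ball is proper with finite fibres, and $(0,(|p|)_p)$ is a non-isolated point of $Z$. Lemma \ref{lem-curve} gives a connected Riemann surface $X$, a point $\zeta_*\in X$ over $(0,(|p|)_p)$, and a proper nonconstant map $z:X\to\{|z|<2R\}$. The functions $w_p=q_pr_p^{-3}$ are meromorphic on $X$, and
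\begin{equation}\label{field}
\sum_pw_p(z-p)=F(z),\qquad |w_p|=|q_p||\rho_p|^{-3/2}.
\end{equation}
By Lemma \ref{lem-pole}, $S:=\sum_pw_p$ is holomorphic on $X$. We must bound $S(\zeta_*)=\sum_pq_p|p|^{-3}$. When estimating $S$ on an open set, we may ignore the discrete set of poles of the $w_p$, by continuity.

\medskip
{\bf Step 1.} We prove the crude bound
\begin{equation}\label{crude}
|S|\lesssim R^{35}\varepsilon\qquad\text{on }\{|z|\leq R\}\subset X.
\end{equation}

Fix a point of $X$ over $z_0$, where $|z_0|\leq R$. Put $\delta_0=R^{-12}$, and let $D$ be the closed ball in $\C^3$ with centre $z_0$ and radius $c_1/R$, where $c_1$ is a small absolute constant. For each three-element subset $J\subset P$ and each $p\in P$, define
\[
D_J=\{z\in D:|\rho_{p'}(z)|\leq\delta_0\text{ for all }p'\in J\},\qquad D_p=\{z\in D:|z-p|\leq\delta_0\}.
\]
If $z,z+u\in D_J$, then $|2(z-p)\cdot u+u\cdot u|\leq2\delta_0$ for $p\in J$. By Lemma \ref{lem-trans}-(2), $|u|\lesssim R(\delta_0+|u|^2)$. Since $|u|\leq2c_1/R$, we obtain $|u|\lesssim R\delta_0$ once $c_1$ is small. Thus the diameters of all the sets $D_J$ and $D_p$ add up to $O(R^{10}\delta_0)=O(R^{-2})$. Consequently, some sphere $\{|z-z_0|=r\}$ with $0<r<c_1/R$ avoids all of them.

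Near this sphere, at most two points $p$ satisfy $|\rho_p|\leq\delta_0$. The other points give $\sum|w_p|\lesssim R^{21}$. By \eqref{field}, the sum of $w_p(z-p)$ over the exceptional points is $O(A+R^{22})$. If there is one such point, we use $|z-p|>\delta_0$. If there are two, we use Lemma \ref{lem-trans}-(1). In both cases the exceptional $w_p$ are $O(R^{12}(A+R^{22}))$. So $|S|\lesssim R^{35}\varepsilon$ over the sphere, and the maximum principle gives \eqref{crude}.

\medskip
{\bf Step 2.} Put $\delta=R^{-7/4}$. We prove that
\begin{equation}\label{good}
|S|\lesssim(R/Y)^3\varepsilon
\end{equation}
at every point of $X$ where $|z|<R$, $Y>\frac12R^{7/8}$, and at most two $p\in P$ satisfy $|\rho_p|\leq\delta$.

Take the dot product of \eqref{field} with $y$ and use \eqref{basic}. This gives
\begin{equation}\label{gain}
|S|\leq\frac AY+\frac1{Y^2}\sum_p|q_p||\rho_p|^{-1/2}.
\end{equation}
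By Lemma \ref{lem-count}, $O(Y)$ points satisfy $|\rho_p|\leq Y$, and $O(s^2/Y)$ points satisfy $|\rho_p|\leq s$ when $s\geq Y$. Put $s_0=(QY)^{1/2}$. We sum dyadically over $Y<|\rho_p|\leq s_0$, and use $\sum|q_p|=Q$ for $|\rho_p|>s_0$. The result is
\[
\sum_{|\rho_p|>\delta}|q_p||\rho_p|^{-1/2}\lesssim Y\delta^{-1/2}+\frac{s_0^{3/2}}Y+\frac Q{s_0^{1/2}}\lesssim R\delta^{-1/2}+Q^{3/4}Y^{-1/4}.
\]
Likewise,
\[
\sum_{|\rho_p|>\delta}|w_p|\lesssim Y\delta^{-3/2}+R^3Y^{-3/2}\lesssim R\delta^{-3/2}.
\]
Now let $|\rho_p|\leq\delta$. By \eqref{field}, together with $|z-p|\geq Y\geq1$ or Lemma \ref{lem-trans}-(1), we have $|w_p|\lesssim RA+R^3\delta^{-3/2}$. Hence
\[
|q_p||\rho_p|^{-1/2}=|q_p|^{2/3}|w_p|^{1/3}\lesssim1+RA+R\delta^{-1/2}.
\]
Since $R\delta^{-1/2}=R^2\cdot R^{-1/8}$, inserting these bounds into \eqref{gain} gives \eqref{good}.

\medskip
{\bf Step 3.} We prove that \eqref{good} holds at \emph{every} point of $X$ with $|z|\leq R/2$ and $Y\geq R^{7/8}$. We use a bounded plurisubharmonic function with large Hessian, in the spirit of Catlin's property (P) \cite{Catlin}.

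Let $\zeta_0$ be such a point, with $z(\zeta_0)=z_0=x_0+iy_0$. Put $\eta=\frac14R^{7/8}$, and work on $\{|z-z_0|\leq\eta\}\subset X$. By Step 2, there is an absolute constant $C_1\geq1$ such that the function
\[
h:=\max\Big\{0,\ \log\frac{|S|}{C_1(R/|y_0|)^3\varepsilon}\Big\}
\]
is positive only where at least three points satisfy $|\rho_p|\leq\delta$. By \eqref{crude}, $h\leq m:=36\log R$. Define
\[
\psi(z):=\sum_{p\in P}\log\Big(1+\frac{|\rho_p(z)|^2}{\delta^2}\Big),\qquad 0\leq\psi\lesssim R^3\log R.
\]
The Levi form of $\psi$ in the direction $v$ is
\[
\sum_p\frac{4\delta^2|(z-p)\cdot v|^2}{(\delta^2+|\rho_p|^2)^2}.
\]
Where $h>0$, Lemma \ref{lem-trans}-(2) shows that this is at least $K|v|^2$, with $K=c\delta^{-2}R^{-2}=cR^{3/2}$ and $c>0$ absolute. Therefore
\[
h+\frac m{\eta^2}\Big(\frac{\psi(z)}K-|z-z_0|^2\Big)
\]
is subharmonic on $\Omega=\{h>0,\ |z-z_0|<\eta\}\subset X$. On $\partial\Omega$ we have $h=0$ or $|z-z_0|=\eta$, so this function is at most $m(\eta^2K)^{-1}\max\psi$ there. If $\zeta_0\in\Omega$, it follows that
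\[
h(\zeta_0)\lesssim\frac{R^3\log^2R}{R^{7/4}R^{3/2}}=R^{-1/4}\log^2R\lesssim1.
\]
If $\zeta_0\notin\Omega$, then $h(\zeta_0)=0$. This completes Step 3.

\medskip
{\bf Step 4.} We pass to the real point $\zeta_*$, by an argument of Levinson--Domar type (cf. \cite{Domar}).

Let $\zeta_1$ maximize $(1-2|z|/R)^{400}|S|$ on the compact set $\{|z|\leq R/2\}\subset X$. Write $z(\zeta_1)=z_1=x_1+iy_1$ and $\theta=1-2|z_1|/R$. Then
\[
|S(\zeta_*)|\leq\theta^{400}|S(\zeta_1)|.
\]
If $\theta\leq R^{-1/10}$, the proposition follows from \eqref{crude}. Assume $\theta>R^{-1/10}$, and now put $\eta=\theta R/80$, so that $\eta\geq R^{7/8}$. It suffices to prove
\begin{equation}\label{last}
|S(\zeta_1)|\lesssim\theta^{-3}\varepsilon.
\end{equation}
If $|y_1|\geq\eta$, this follows from Step 3. Otherwise, $\zeta_1$ lies in
\[
\Omega_1=\{|z-z_1|<20\eta,\ Y<\eta\}\subset X.
\]
On $\overline{\Omega_1}$ we have $1-2|z|/R\geq\theta/2$, and so $|S|\leq2^{400}|S(\zeta_1)|$. The holomorphic function $g=\exp\big(-\eta^{-2}(z-z_1)\cdot(z-z_1)\big)$ satisfies $g(\zeta_1)=1$, and on $\overline{\Omega_1}$,
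\[
|g|=\exp\frac{2|y-y_1|^2-|z-z_1|^2}{\eta^2}\leq\exp\Big(8-\frac{|z-z_1|^2}{\eta^2}\Big).
\]
On the part of $\partial\Omega_1$ where $Y=\eta$, Step 3 gives $|gS|\lesssim\theta^{-3}\varepsilon$. On the rest of $\partial\Omega_1$,
\[
|gS|\leq e^{-392}2^{400}|S(\zeta_1)|\leq\tfrac12|S(\zeta_1)|.
\]
The maximum principle for $gS$ yields \eqref{last}.
\end{proof}

\section{Dimension three: Proof of main results}\label{sec4}

\begin{proof}[Proof of Theorem \ref{main-2}]
Suppose that $V$ has a non-isolated critical point. The hypotheses are preserved by translations, dilations and multiplication of $V$ by a positive constant. Indeed, these operations change the sum in (1) by a constant factor and a bounded term. So we may assume that the critical point is $0\notin P$, that the mutual distances in $P$ are at least $1$, and that $|q_p|\leq1$.

For large $R$, put
\[
H=V-\sum_{|p|\leq10R}\frac{q_p}{|x-p|},\qquad Q(R)=\sum_{|p|\leq10R}|q_p|\lesssim R^3.
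\]
Then $\Delta H=4\pi\kappa$ in $B_{10R}$, and $\int_{B_{10R}}|H|\lesssim R^5M(10R)+R^2Q(R)$. By Lemma \ref{lem-ext}, Proposition \ref{prop} applies with $F=\nabla H$ and $A\lesssim RM(10R)+Q(R)/R^2$. We obtain
\begin{equation}\label{final}
\Big|\sum_{|p|\leq10R}\frac{q_p}{|p|^3}\Big|\lesssim M(10R)+\Big(\frac{Q(R)}{R^3}\Big)^{3/4}+R^{-1/8}.
\end{equation}

In case (1), the right side is bounded and the left side is not, a contradiction.

In case (2), \eqref{final} shows that the positive series $\sum_pq_p|p|^{-3}$ converges. By dominated convergence, $Q(R)=o(R^3)$. Then the right side of \eqref{final} tends to $0$, while the left side has a positive limit. This is again a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main-1}]
Lift $V$ to $\R^3$. Let $P=\bigcup_j(p_j+\Lambda)$, with $q_p=q_j$ on $p_j+\Lambda$. The function $4\pi(V-E\cdot x)$ satisfies the equation in Theorem \ref{main-2} with $\kappa=|T|^{-1}\sum_jq_j$, and for it $M(R)\to0$. Each coset of $\Lambda$ has $\frac{4\pi}{3|T|}R^3+O(R^2)$ points in $B_R$. Hence
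\[
\sum_{1\leq|p|\leq R}q_p|p|^{-3}=4\pi\kappa\log R+O(1),
\]
which is unbounded by \eqref{charge}. By Theorem \ref{main-2}-(1), the solutions of $\nabla V=E$ are isolated. Since $|\nabla V|\to\infty$ at each $p_j$, they form a compact subset of $T$, and so they are finite in number.
\end{proof}

\section{Higher dimensions: Proof of Theorem \ref{main-3}}\label{sec5}

We use Ewald's splitting \cite{Ewald}. By Poisson summation,
\begin{equation}\label{theta}
\Theta_t(z):=\sum_{\lambda\in\Lambda}e^{-t\rho_\lambda(z)}-\frac{(\pi/t)^{d/2}}{|T|}
=\frac{(\pi/t)^{d/2}}{|T|}\sum_{k\in\Lambda^*\setminus\{0\}}e^{-\pi^2|k|^2/t+2\pi ik\cdot z}.
\end{equation}
For $0\leq m<d/2$ and real $x\notin\Lambda$, put $U_m(x)=\int_0^\infty t^{m-1}\Theta_t(x)\,dt$. This function has mean zero, and its other Fourier coefficients are proportional to $|k|^{2m-d}$. So $G$ and $G^*$ are positive multiples of $U_{d/2-1}$ and $U_0$, respectively. For every $\tau>0$,
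\begin{equation}\label{ewald}
\nabla U_m=-2\sum_{\lambda\in\Lambda}W_\tau(\rho_\lambda)(x-\lambda)+\int_0^\tau t^{m-1}\nabla\Theta_t\,dt,
\end{equation}
where
\begin{equation}\label{W}
W_\tau(\rho)=\int_\tau^\infty t^me^{-t\rho}dt=\frac{\Gamma(m+1)}{\rho^{m+1}}-\int_0^\tau t^me^{-t\rho}dt.
\end{equation}

In the rest of this section, either $m=0$ and $d\geq3$, or $m=1$ and $d=4$. Then
\[
W_\tau(\rho)=\frac{e^{-\tau\rho}}\rho\quad(m=0),\qquad
W_\tau(\rho)=\frac{e^{-\tau\rho}(1+\tau\rho)}{\rho^2}\quad(m=1),
\]
and \eqref{ewald} extends $\nabla U_m$ meromorphically to $\C^d/\Lambda$. Define
\begin{equation}\label{Sigma}
\Sigma(z):=\sum_{\lambda\in\Lambda}W_\tau(\rho_\lambda(z))+\int_0^\tau t^m\Theta_t(z)\,dt-b(\tau),
\end{equation}
where
\[
b(\tau)=\frac{\pi^{d/2}\tau^{1-d/2}}{(d/2-1)|T|}\quad(m=0),\qquad b(\tau)=-\frac{\pi^2}{|T|}\log\tau\quad(m=1).
\]
Differentiation in $\tau$ shows that $\Sigma$ does not depend on $\tau$. It is meromorphic on $\C^d/\Lambda$, and it replaces the function $S$ of Section \ref{sec3}.

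At a point with $Y$ large, we always choose $\tau=Y^{-2}$. For $t\leq\tau$ and $k\in\Lambda^*\setminus\{0\}$, we then have $2\pi|k|Y\leq\pi^2|k|^2/(2t)$. By \eqref{theta}, the integrals in \eqref{ewald} and \eqref{Sigma} tend to $0$ as $Y\to\infty$, uniformly in $z$.

\begin{lemma}\label{lem-log}
Let $m=0$ and $d\geq3$. There is $\gamma_d>0$ such that, uniformly off the cones $\{\rho_\lambda=0\}$,
\[
\Sigma(z)+\frac{y\cdot\nabla U_0(z)}{2iY^2}=-\Big(\frac{\gamma_d}{|T|}+o(1)\Big)Y^{d-2}\qquad\text{as }Y\to\infty.
\]
\end{lemma}

\begin{proof}
By \eqref{basic}, \eqref{ewald} and \eqref{Sigma}, the left side equals
\[
\frac1{Y^2}\sum_{\lambda\in\Lambda}f\Big(\frac{x-\lambda}Y\Big)-b(Y^{-2})+o(1),\qquad
f(u)=\frac{iu''e^{-(u''+i)^2-|u'|^2}}{(u''+i)^2+|u'|^2}.
\]
The denominator of $f$ has imaginary part $2u''$, so $|f(u)|\leq\frac12e^{1-|u|^2}$. Moreover, $f$ is continuous outside a sphere of codimension two. Hence the Riemann sum equals $Y^d|T|^{-1}\big(\int f+o(1)\big)$, uniformly in $x$ and in the direction of $y$.

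To compute $\int f$, put $r=|u'|$ and $v=u''+i$, so that $f=(1+iv)e^{-v^2-r^2}/(v^2+r^2)$. Move the contour from $\im v=1$ to $\im v=0$. When $0<r<1$ it crosses the pole $v=ir$, with residue $(1-r)/(2ir)$. On the real axis, the odd part of the integrand contributes nothing. Therefore
\[
\int f=\int_{\R^d}\frac{e^{-|u|^2}}{|u|^2}du-\gamma_d,\qquad
\gamma_d=\pi\int_{u'\in\R^{d-1},\,|u'|<1}\Big(\frac1{|u'|}-1\Big)du'\in(0,\infty).
\]
The first integral is $\pi^{d/2}/(d/2-1)$, and its contribution cancels $b(Y^{-2})$.
\end{proof}

For $m=1$, the product with $y$ does not remove the singularities. We replace $y$ by a vector of a dual lattice, so that the worst terms disappear exactly.

\begin{lemma}\label{lem-four}
Let $L\subset\R^4$ be a lattice. There is $C=C(L)$ with the following property. For each $z$ with $Y\geq C$, there is a nonconstant real affine function $a(u)=\xi\cdot u-k$ such that $|\xi|Y\leq2|a(z)|$ and
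\[
\sum_{p\in L,\ |p-x|\leq3Y,\ a(p)\neq0}\frac{|a(p)|}{|\rho_p(z)|^2}\leq C|a(z)|.
\]
\end{lemma}

\begin{proof}
Implied constants here depend on $L$. By Minkowski's theorem, some $\xi\in L^*\setminus\{0\}$ satisfies $|\xi'|\leq1/(12Y)$ and $|\xi''|\lesssim Y^3$. Among all nonzero $\xi\in L^*$ with $|\xi'|\leq1/(12Y)$, choose one for which $\mu=|\xi''|$ is minimal. For large $Y$ we have $|\xi|\leq2\mu$. Let $k$ be an integer nearest to $\xi\cdot x$. Then $|a(z)|\geq|\xi\cdot y|=\mu Y\geq\frac12|\xi|Y$.

For $p$ in the sum, $a(p)$ is a nonzero integer and $|a(p)-\xi''(p-x)''|\leq\frac34$. Since $|\rho_p|\geq2Y|(p-x)''|$, we get
\[
1\leq|a(p)|\leq4\mu|(p-x)''|\leq2\mu|\rho_p|/Y.
\]
Also $|\rho_p|\leq10Y^2$. Let $N(s)$ be the number of $p\in L$ with $|p-x|\leq3Y$ and $|\rho_p|\leq s$. It now suffices to prove
\begin{equation}\label{dyadic}
\sum_s\frac{N(s)}s\lesssim Y^2,\qquad\text{summed over }s\in2^\Z\text{ with }\frac Y{2\mu}\leq s\leq20Y^2.
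\end{equation}
The terms with $s\geq1$ contribute $O(Y^2)$ by Lemma \ref{lem-count}.

Let $Y/(2\mu)\leq s<1$, and put $K=\{|u'|\leq3Y,\ |u''|\leq s/Y\}$. The points counted by $N(s)$ lie in $x+K$. Fix a Schwartz function $\varphi\geq0$ on $\R^3\times\R$ with $\varphi\geq1$ on $\{|u'|\leq6,\ |u''|\leq2\}$, whose Fourier transform is supported in $\{|\xi'|\leq\frac1{12},\ |\xi''|\leq\frac14\}$. Apply Poisson summation over $L$ to
\[
u\mapsto\varphi\big((u-x)'/Y,\ Y(u-x)''/s\big).
\]
Since $Y/(4s)\leq\mu/2$, the minimality of $\mu$ leaves only the zero frequency. Hence
\begin{equation}\label{slab}
\#\big(L\cap(x+2K)\big)\lesssim sY^2.
\end{equation}

We claim that $N(s)\lesssim(sY^2)^{3/4}$. If $sY^2$ is bounded, this follows from \eqref{slab}. Otherwise, as $K$ has volume comparable to $sY^2$, Minkowski's theorem gives $v\in L\setminus\{0\}$ and an integer $J\gtrsim(sY^2)^{1/4}$ with $Jv\in K$. For $p$ counted by $N(s)$ and $0\leq j<J$, the point $p+jv$ lies in $L\cap(x+2K)$. Each point $u$ arises in this way $O(1)$ times. Indeed, $\rho_{u-jv}(z)$ is a quadratic polynomial in $j$ with leading coefficient $|v|^2$, so its modulus is at most $1$ for only $O(1)$ integers $j$. Thus $JN(s)\lesssim sY^2$, and the claim follows.

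Finally, $sY^2\geq Y^3/(2\mu)\gtrsim1$ throughout the range of summation. So the terms with $s<1$ contribute $O\big(Y^2\sum_s(sY^2)^{-1/4}\big)=O(Y^2)$. This proves \eqref{dyadic}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main-3}]
We may assume that $\sum_jq_j>0$ and $V=\sum_jq_jU_m(\cdot-p_j)$, with $m=0$ in case (1) and $m=1$ in case (2). Let $P=\bigcup_j(p_j+\Lambda)$, with charges $q_p$ as before, and put
\[
S(z)=\sum_jq_j\Sigma(z-p_j).
\]
Let $\Pi\subset\C^d/\Lambda$ be the image of the cones $\{\rho_p=0\}$, $p\in P$. Let $Z_0$ be the set of solutions of $\nabla V=E$ outside $\Pi$.

\medskip
{\bf Step 1.} We prove that $\re S\to-\infty$ as $Y\to\infty$, uniformly on $Z_0$.

In case (1), this follows by summing Lemma \ref{lem-log} over $j$.

In case (2), after a translation, $P$ is contained in a lattice $L$. Put $w_p=q_pW_\tau(\rho_p)$ with $\tau=Y^{-2}$. On $Z_0$, \eqref{ewald} gives $\sum_pw_p(z-p)=O(1)$. With $a$ as in Lemma \ref{lem-four},
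\[
a(z)\sum_pw_p=\xi\cdot\sum_pw_p(z-p)+\sum_pa(p)w_p.
\]
The first term on the right is $O(|a(z)|)$. For $|p-x|\leq3Y$ we have $|w_p|\lesssim|\rho_p|^{-2}$, so these points contribute $O(|a(z)|)$ by the lemma. For $|p-x|>3Y$ we have
\[
|w_p|\lesssim Y^{-4}e^{-|p-x|^2/(2Y^2)},\qquad|a(p)|\leq|a(z)|+|\xi||z-p|\lesssim|a(z)|\frac{|p-x|}Y,
\]
so these points also contribute $O(|a(z)|)$. Thus $\sum_pw_p=O(1)$, and \eqref{Sigma} gives
\[
S=-\frac{2\pi^2}{|T|}\Big(\sum_jq_j\Big)\log Y+O(1)\qquad\text{on }Z_0.
\]

\medskip
{\bf Step 2.} We exclude non-isolated solutions.

By \eqref{W}, locally and up to holomorphic terms,
\[
\nabla V=-2\sum_pq_p\rho_p^{-m-1}(z-p),\qquad S=\sum_pq_p\rho_p^{-m-1},
\]
where both sums run over the same finite set. In particular, $Z=Z_0\cup\Pi$ is a closed analytic subset of $\C^d/\Lambda\cong(\C^*)^d$. It is locally the zero set of $(\nabla V-E)\prod_p\rho_p^{m+2}$.

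Suppose that a real solution is not isolated. Lemma \ref{lem-curve} gives a proper nonconstant map $z:X\to Z$ through it. Since that solution is not in $\Pi$, the preimage of $\Pi$ is discrete in $X$. By Lemma \ref{lem-pole}, applied locally, $S$ is holomorphic on $X$.

The sets $\{Y\leq\text{const}\}\subset X$ are compact. By Step 1, the harmonic function $\re S$ attains its maximum on $X$, so it is constant. By Step 1 again, $Y$ is bounded on $X$. Then $X$ is compact, which is impossible.

Hence the real solutions are isolated. They form a compact set, because $|\nabla V|\to\infty$ at the poles, so there are finitely many.
\end{proof}

\section{Uniform bounds}\label{sec6}

We use two standard facts. The structure $\R_{an}$, generated by the semialgebraic sets and the restrictions of real analytic functions to compact boxes, is o-minimal \cite{vdD1}. In a definable family of sets in an o-minimal structure, the cardinalities of the finite members are bounded \cite[Chapter 3]{vdD2}.

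\begin{proof}[Proof of Corollary \ref{coro-1}]
Normalize $|T|=1$. By Mahler's compactness theorem, every lattice under consideration has the form $B\Z^d$, with $B$ in a fixed compact semialgebraic set $\mathcal K\subset GL_d(\R)$. The relevant values of $m$ are $0$, $\frac12$ and $1$. By \eqref{ewald} and \eqref{W} with $\tau=1$, the function
\[
(u,B)\mapsto\nabla U_m(Bu)+2\Gamma(m+1)\sum_{l\in\{-1,0,1\}^d}\frac{B(u-l)}{|B(u-l)|^{2m+2}}
\]
extends real analytically to a neighbourhood of $[-1,1]^d\times\mathcal K$. The finite sum is semialgebraic. Represent $x$ and the $p_j$ in $B[0,1)^d$. Then the solution sets of $\nabla V=E$ form a family definable in $\R_{an}$, with parameters $B,p_j,q_j,E$. The members covered by Theorems \ref{main-1} and \ref{main-3} are finite, so their cardinalities are bounded.
\end{proof}

\end{document}
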